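\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,enumitem,microtype}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newenvironment{algobox}[1]
 {\begin{center}\begin{minipage}{0.97\textwidth}\hrule\vspace{5pt}\textbf{#1}}
 {\vspace{2pt}\hrule\end{minipage}\end{center}}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt,leftmargin=*}

\title{A Simple Proof of the Optimal Polynomial-Query Ratio for\\
Consistent Submodular Maximization with Short Lookahead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stream of elements is presented to an algorithm, which must keep at most
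$k$ of the elements seen so far, may change only a bounded number of them per
arrival, and aims at a large value of a monotone submodular function.
\citet{aggarwal2026} proved that a deterministic algorithm that sees
$\lceil\eps k/3\rceil$ arrivals ahead can stay within a factor $1-1/e-\eps$ of
the optimum at all times, with $O(\eps^{-3})$ changes per arrival and
$(n+1)^{O(\eps^{-2})}$ evaluations of the function on a stream of length $n$.
We give a short, self-contained proof of this theorem. It also lowers the
number of changes to $O(\eps^{-2})$, which settles the question left open in
that paper. Much of the original proof maintains and refines upper bounds on
unknown optimal values. We replace this part by three direct rules: a greedy
step that depends only on the current set, a batch that maximizes a computable
score, and a time for the change of solution that is read off the value of the
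upcoming arrivals.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $f$ be a monotone submodular function with $f(\varnothing)=0$ whose ground
set is revealed in a fixed order $e_1,\ldots,e_n$. Consistent submodular
maximization \citep{duetting2024} asks for sets
$S_t\subseteq X_t=\{e_1,\ldots,e_t\}$ of size at most $k$ that meet two
demands. The value $f(S_t)$ should be close to $\OPT_t$, the best value of $k$
elements of $X_t$. The recourse $|S_t\triangle S_{t-1}|$ should have a bound
that depends on neither $k$ nor $n$. The function is available through value
queries.

Without the second demand, the greedy algorithm achieves the ratio $q=1-1/e$
\citep{nemhauser1978}, and polynomially many queries cannot achieve more
\citep{nemhauserwolsey1978,vondrak2013}. With it, $q$ is out of reach for
polynomial-query algorithms that know only the past \citep{fu2026}.
\citet{balkanski2026} asked whether knowledge of the future closes the gap.
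\citet{aggarwal2026} showed that it does, even for a deterministic algorithm
that knows only the next $\lceil\eps k/3\rceil$ arrivals. That algorithm has
ratio $q-\eps$ and recourse $O(\eps^{-3})$, and the paper ends by asking
whether $O(\eps^{-2})$ is possible with the same lookahead.

We reprove this theorem with a simpler algorithm and analysis, and obtain
recourse $O(\eps^{-2})$ (Theorem~\ref{thm:deterministic}). The result
contains both deterministic guarantees of \citet{aggarwal2026}, and the
randomized guarantee of that paper follows in a few more lines
(Theorem~\ref{thm:randomized}); see Table~\ref{tab:resources}. Beyond
elementary properties of submodular functions and polytopes, the only result
we use without proof is the classical guarantee of the greedy algorithm.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llccc@{}}
\toprule
Algorithm & Source & Lookahead & Queries & Recourse\\
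\midrule
deterministic & \citet{aggarwal2026} & $\lceil\eps k/3\rceil$
 & $(n+1)^{O(\eps^{-2})}$ & $O(\eps^{-3})$\\
deterministic & \citet{aggarwal2026} & $n$
 & $(n+1)^{O(\eps^{-3})}$ & $O(\eps^{-2})$\\
deterministic & Theorem~\ref{thm:deterministic} & $\le\eps k/7$
 & $(n+1)^{O(\eps^{-2})}$ & $O(\eps^{-2})$\\
\midrule
randomized & \citet{aggarwal2026} & $\lceil\eps k/3\rceil$
 & $O(n^2k)$ & $O(\eps^{-2})$\\
randomized & Theorem~\ref{thm:randomized} & $\le\eps k/7$
 & $O(n^2k)$ & $O(\eps^{-2})$\\
\bottomrule
\end{tabular}
\caption{Algorithms with ratio $q-\eps$. The ratio holds at all times in the
deterministic rows, and in expectation at any fixed time in the randomized
rows. None of the algorithms queries a set of more than $k$ elements.}
\label{tab:resources}
\end{table}

\paragraph{Approach.}
We keep the outline of \citet{aggarwal2026}. The output consists of the recent
arrivals and a core of older elements. A new core is computed at regular
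checkpoints, and the algorithm passes from the old core to the new one along a
path of valuable sets, during a window in which the optimum hardly grows. Each
of these three steps refers to optimal values that cannot be computed, and the
original proof has a mechanism for each. We need none of the three mechanisms.

\begin{enumerate}
\item \emph{The core.} The original greedy algorithm stores an upper bound for
each future prefix, initializes the bounds by a separate greedy run, repairs
their monotonicity by suffix minima, and tracks the least normalized value.
Our step looks only at the current set. The induction is on the true optima,
which are monotone automatically (Theorem~\ref{thm:prefix}).
\item \emph{The path.} The original search guesses a target value, may fail,
and restarts with a smaller target. We take the batch that maximizes a score
in which no target appears, so there are no failures and no restarts
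(Lemma~\ref{lem:transition}).
\item \emph{The window.} The original schedule builds a path for every
candidate window in order to extract upper bounds on the optimum, and then
compares the suffix minima of these bounds. We observe that the benchmark
grows no faster than the value of the new arrivals alone
(Lemma~\ref{lem:block}(b)). This value can be queried, so the window is chosen
by the pigeonhole principle, and only one path is built.
\end{enumerate}

We also exchange one whole batch per arrival instead of cutting the path into
single insertions and deletions. Besides shortening the schedule, this removes
the requirement that a batch be a small fraction of $k$. The construction then
works from $k=\Theta(\eps^{-2})$ on rather than from $k=\Theta(\eps^{-3})$ on,
which is the reason for the smaller recourse.

\section{Related work}
\label{sec:related}

\paragraph{Consistent maximization without lookahead.}
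The problem is due to \citet{duetting2024}, who showed that deterministic
algorithms are limited to the ratio $1/2$. \citet{duetting2025} introduced
checkpoints with a randomly placed window for the change of solution, and
found the randomized threshold $2/3$ for unlimited queries. \citet{fu2026}
found the threshold $2-\sqrt2$ for polynomially many queries.
\citet{aggarwal2026b} treats non-monotone objectives, with a division of
blocks into equal windows like the one used here.

\paragraph{Foresight.}
\citet{balkanski2026} determined the thresholds for algorithms that know the
whole stream and have unlimited queries: $3/4$ without randomness and about
$0.7942$ with it. They formulated robustness against the prefixes of a known
future. The principle of moving when the optimum grows slowly, and of falling
back on the recent arrivals otherwise, is also theirs. The closest work is
\citet{aggarwal2026}, whose proof is the only earlier one known to us. From it
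we take the idea of serving the latest lagging prefix and the
curve~\eqref{eq:curve}, the path that shortens one greedy solution while an
auxiliary set grows, the grid of tested prefixes, and
Lemma~\ref{lem:small-subset} with its proof by linear programming. Everything
we use from these papers is proved below.

\paragraph{Several submodular objectives at once.}
Greedy selection in small batches found by enumeration was used by
\citet{orlin2018} for two objectives and by \citet{udwani2018} for more;
Lemma~\ref{lem:small-subset} is a version of their small-subset lemmas.
\citet{spaeh2025} dispense with knowledge of the optimum by maximizing the
least value of ``current value plus scaled gain'' over distributions on single
elements. Our score~\eqref{eq:score} applies the same device to batches.

\section{Model}
\label{sec:model}

Let $V=\{e_1,\ldots,e_n\}$ and $1\le k<n$. The function
$f:2^V\to\mathbb R_{\ge0}$ is monotone and submodular, and $f(\varnothing)=0$.
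We write $f(B\mid A)=f(A\cup B)-f(A)$, and $f(e\mid A)$ if $B=\{e\}$. We use
these assumptions through monotonicity and the standard inequalities
\begin{equation}
 f(B\mid A)\ge f(B\mid A')\quad(A\subseteq A'),\qquad\qquad
 f(B\mid A)\le\sum_{e\in B}f(e\mid A),
 \label{eq:submodular}
\end{equation}
which hold for every set $B$.

Put $X_t=\{e_1,\ldots,e_t\}$, with $X_t=\varnothing$ for $t\le0$ and $X_t=V$
for $t\ge n$. At time $t=1,\ldots,n$ the algorithm outputs $S_t\subseteq X_t$
with $|S_t|\le k$, starting from $S_0=\varnothing$. It is compared with
$\OPT_t=\max\{f(O):O\subseteq X_t,\ |O|\le k\}$, and its recourse is
$C_t=|S_t\triangle S_{t-1}|$. An algorithm with lookahead $\Lambda$ knows at
time $t$ the elements of $X_{t+\Lambda}$ in their order, and may query $f$ on
subsets of $X_{t+\Lambda}$. It is not told $n$. All ties are broken by a fixed
rule.

The greedy set on $X_t$ is obtained by adding, $k$ times, an element of $X_t$
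of largest marginal value. It costs $O(kt)$ queries on sets of size at most
$k$, and its value lies between $q\,\OPT_t$ and $\OPT_t$, where $q=1-1/e$
\citep{nemhauser1978}. We also use that $1/2<q<2/3$ and that
\begin{equation}
 1-e^{-(1-x)}\ge q-x\qquad(0\le x\le1),
 \label{eq:exp}
\end{equation}
which holds because $e^{-y}$ is $1$-Lipschitz for $y\ge0$.

\section{The checkpoint subproblem}
\label{sec:checkpoint}

A core is chosen once and is then held together with a growing set of new
arrivals. So let $X$ be a nonempty set of old elements, and let
$(R_i)_{i\in I}$ be the future prefixes: $I$ is a finite interval of integers
and $R_i\subseteq R_j$ for $i\le j$. The benchmarks
\[
 P_i=\max\{f(O\cup R_i):O\subseteq X,\ |O|\le k\}
\]
are nondecreasing in $i$. We want one sequence of nested sets that follows the
curve
\begin{equation}
 a_r=1-\Bigl(\frac k{k+1}\Bigr)^r,\qquad\text{which satisfies}\qquad
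 a_r-a_{r-1}=\frac{1-a_r}k,
 \label{eq:curve}
\end{equation}
for all prefixes simultaneously.

\begin{algobox}{Algorithm 1. Greedy for the last open prefix}
\begin{enumerate}[leftmargin=1.6em]
\item[] Given $X$, $(R_i)_{i\in I}$ and a number $\kappa\ge1$ of steps, set
$T_0=\varnothing$. For $r=1,\ldots,\kappa$:
\item For every $i$, compute $h_i=f(T_{r-1}\cup R_i)$ and
$d_i=\max_{x\in X}f(x\mid T_{r-1}\cup R_i)$. Call $i$ \emph{open} if
$h_i<a_r(h_i+kd_i)$.
\item If no index is open, put $T_r=T_{r-1}$. Otherwise let $j$ be the largest
open index, let $x$ attain $d_j$, and put $T_r=T_{r-1}\cup\{x\}$.
\end{enumerate}
\end{algobox}

\begin{theorem}[One greedy sequence for all prefixes]
\label{thm:prefix}
Algorithm~1 gives $f(T_r\cup R_i)\ge a_rP_i$ for all $0\le r\le\kappa$ and
$i\in I$. It makes $O(\kappa|X||I|)$ queries, on sets of size at most
$\kappa+\max_i|R_i|$.
\end{theorem}

\begin{proof}
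The claim on queries is immediate. For the value we use induction on $r$,
starting from $a_0=0$. In step $r$, the second inequality
of~\eqref{eq:submodular} gives $P_i\le h_i+kd_i$ for every $i$. If $i$ is not
open, then already $h_i\ge a_rP_i$. If $i$ is open, then $i\le j$, and since
$j$ is open,
\[
 kd_j=(h_j+kd_j)-h_j\ge(1-a_r)(h_j+kd_j)\ge(1-a_r)P_j\ge(1-a_r)P_i.
\]
As $R_i\subseteq R_j$, the added element gains at least $d_j$ over
$T_{r-1}\cup R_i$. By induction and~\eqref{eq:curve},
\[
 f(T_r\cup R_i)\ge h_i+d_j\ge a_{r-1}P_i+\frac{1-a_r}kP_i=a_rP_i.\qedhere
\]
\end{proof}

\section{Main results}
\label{sec:results}

Fix $0<\eps<1$ and let $L=\lceil7/\eps\rceil$, so that $8\le L\le8/\eps$. For
$k<4L^2$ our algorithms recompute the greedy set at every time. For
$k\ge4L^2$ they use
\begin{equation}
 \ell=\Bigl\lfloor\frac k{4L^2}\Bigr\rfloor,\qquad
 D=\Bigl\lfloor\frac k\ell\Bigr\rfloor-4L,\qquad
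 b=2\ell L,\qquad
 \lambda=\frac{D-2L}k.
 \label{eq:parameters}
\end{equation}
A core will consist of $\ell$ batches of at most $D$ elements. The time
between two checkpoints, called a block, will consist of $L$ windows of
$2\ell$ arrivals, $b$ arrivals in all. From $4L^2\le k/\ell<8L^2$ we get
\begin{equation}
 \ell D+2b\le k,\qquad 2b\le\frac kL,\qquad 2D+2\le16L^2,\qquad
 0<\lambda\le\frac D{k+1}<1,\qquad \lambda\ell\ge1-\frac2L.
 \label{eq:facts}
\end{equation}
For the last two, note that $\lambda\le(D-1)/k\le D/(k+1)$ because $D\le k$,
and that $\lambda\ell\ge1-(6L+1)\ell/k\ge1-(6L+1)/(4L^2)$.

A \emph{chain} $A$ is a sequence
$\varnothing=A_0\subseteq A_1\subseteq\cdots\subseteq A_\ell$ with
$|A_r\setminus A_{r-1}|\le D$. For a set $Q$ and a number $u\ge0$, we call the
chain \emph{$(Q,u)$-good} if
\[
 f(A_r\cup Q)\ge(1-e^{-\lambda r})\,u\qquad(0\le r\le\ell).
\]
Algorithm~1 with $\kappa=\ell D$ yields the chain $A_r=T_{rD}$. Since
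$1-a_{rD}\le e^{-rD/(k+1)}\le e^{-\lambda r}$, Theorem~\ref{thm:prefix} shows
that \emph{this chain is $(R_i,P_i)$-good for every $i$}.

\subsection{Deterministic algorithm}
\label{sec:deterministic}

We first connect two good chains $A$ and $A'$. The first $r$ batches of a good
chain leave at most a fraction $e^{-\lambda r}$ of the value $u$ missing. We
build a third chain $G$ in which every batch shrinks the missing part by a
further factor $1-\lambda$, for many $r$ and for both chains at once. Then
$A_{\ell-s}\cup G_s$ misses about $e^{-\lambda\ell}u\approx u/e$, whatever $s$
is. To keep the number of requirements bounded, $r$ is restricted to the
multiples of $p=\lceil\ell/L\rceil$.

\begin{algobox}{Algorithm 2. Transition between two chains}
\begin{enumerate}[leftmargin=1.6em]
\item[] Given sets $X$ and $Q$ and chains $A$ and $A'$ in $X$, set
$G_0=\varnothing$.
\item For $s=1,\ldots,\ell$: let $\mathcal Y_s$ consist of the sets
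$Q\cup A_r\cup G_{s-1}$ and $Q\cup A'_r\cup G_{s-1}$, where
$r\in\{0,p,2p,\ldots\}$ and $r\le\ell-s$. Among all $W\subseteq X$ with
$|W|\le D$, let $W_s$ maximize the score
\begin{equation}
 \min_{Y\in\mathcal Y_s}\Bigl\{f(Y)+\frac{f(W\mid Y)}\lambda\Bigr\},
 \label{eq:score}
\end{equation}
and put $G_s=G_{s-1}\cup W_s$.
\item Return $Z_0,\ldots,Z_{2\ell}$, where $Z_s=A_{\ell-s}\cup G_s$ and
$Z_{2\ell-s}=A'_{\ell-s}\cup G_s$ for $0\le s\le\ell$.
\end{enumerate}
\end{algobox}

Both formulas give $Z_\ell=G_\ell$. The path runs from $Z_0=A_\ell$ to
$Z_{2\ell}=A'_\ell$ inside $X$, and each step trades one batch for another, so
\begin{equation}
 |Z_s|\le\ell D\qquad\text{and}\qquad|Z_s\triangle Z_{s-1}|\le2D.
 \label{eq:path}
\end{equation}

\begin{lemma}[Transition]
\label{lem:transition}
Suppose that $A$ and $A'$ are $(Q,u)$-good and that $f(O\cup Q)\ge u$ for some
$O\subseteq X$ with $|O|\le k$. Then $f(Z_s\cup Q)\ge(q-3/L)u$ for
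$0\le s\le2\ell$. Algorithm~2 makes $O(L\ell(|X|+1)^D)$ queries, on sets of
size at most $|Q|+\ell D$.
\end{lemma}

The proof is in Appendix~\ref{app:transition}. Note that $u$ is not an input
of Algorithm~2.

The online algorithm holds a core $K_t$ and the last $2b$ arrivals. Its
checkpoints are the times $t_j=jb$. In the block after $t_j$ it walks along
the path from the previous chain to the new one, one step per arrival, during
a single window.

\begin{algobox}{Algorithm 3. Deterministic algorithm}
\begin{enumerate}[leftmargin=1.6em]
\item If $k<4L^2$, always output the greedy set on $X_t$. Otherwise output
\[
 S_t=K_t\cup(X_t\setminus X_{t-2b}),
\]
where $K_t=\varnothing$ for $t\le b$ and the later cores are defined in
step~2. Let $A^0$ be the chain of empty sets.
\item At time $t_j$, for $j\ge1$, write $R_t=X_t\setminus X_{t_j}$ and
$Q_t=X_t\setminus X_{t_{j-1}}$.
\begin{enumerate}[label=(\alph*),leftmargin=1.6em]
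\item Compute a chain $A^j$ by Algorithm~1 with $X=X_{t_j}$, $\kappa=\ell D$
and the prefixes $R_t$, $t_j\le t\le t_j+2b$.
\item Let $\Gamma$ be the value of the greedy set on $X_{t_j}$, and put
$\phi(t)=\min\{f(R_t),4\Gamma\}$. Choose
$\tau\in\{t_j+2\ell i:0\le i<L\}$ to minimize $\phi(\tau+2\ell)-\phi(\tau)$.
\item Compute $Z_0,\ldots,Z_{2\ell}$ by Algorithm~2 with $X=X_{t_j}$,
$Q=Q_\tau$, $A=A^{j-1}$ and $A'=A^j$.
\item For $t_j<t\le t_{j+1}$, let $K_t=A^{j-1}_\ell$ if $t\le\tau$, let
$K_t=Z_{t-\tau}$ if $\tau<t\le\tau+2\ell$, and let $K_t=A^j_\ell$ otherwise.
\end{enumerate}
\end{enumerate}
\end{algobox}

Within a block we measure everything against the benchmark of step~2(a).

\begin{lemma}[The benchmark of a block]
\label{lem:block}
Fix $j\ge1$, and let $P_t=\max\{f(O\cup R_t):O\subseteq X_{t_j},\ |O|\le k\}$.
For $t_j\le s\le t\le t_{j+1}$,
\begin{enumerate}[label=(\alph*)]
\item $P_t\ge\OPT_t$, with equality at $t=t_j$;
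\item $P_t-P_s\le f(R_t)-f(R_s)$;
\item both $A^{j-1}$ and $A^j$ are $(Q_t,P_t)$-good.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:block}. Part~(c) handles the times outside
the chosen window and supplies the hypothesis of Lemma~\ref{lem:transition}.
Inside the window, either $f(R_t)$ has reached $4\Gamma$ and the new arrivals
suffice by themselves, or part~(b) shows that the benchmark has grown by at
most $4\Gamma/L$ since the window began.

\begin{theorem}[Deterministic algorithm with short lookahead]
\label{thm:deterministic}
Let $0<\eps<1$. For every monotone submodular $f$ with $f(\varnothing)=0$ and
every arrival order, the outputs of Algorithm~3 satisfy $S_t\subseteq X_t$,
$|S_t|\le k$,
\[
 f(S_t)\ge(q-\eps)\OPT_t\qquad\text{and}\qquad
 C_t\le16\lceil7/\eps\rceil^2
\]
at all times $t$. The algorithm is deterministic, has lookahead at most
$\eps k/7$, and makes $(n+1)^{O(\eps^{-2})}$ queries, all on sets of size at
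most $k$.
\end{theorem}

The proof is in Appendix~\ref{app:deterministic}. The computation other than
the queries is polynomial in their number and in $n$.

\subsection{Randomized algorithm}
\label{sec:randomized}

If the window is drawn at random, as in \citet{duetting2025} and
\citet{balkanski2026}, the sets on the path need not be valuable.

\begin{algobox}{Algorithm 4. Randomized algorithm}
\begin{enumerate}[leftmargin=1.6em]
\item[] Run Algorithm~3 with two changes. In step~2(b), draw $\tau$ uniformly
from the $L$ candidates. In step~2(c), put $Z_s=A^{j-1}_{\ell-s}\cup A^j_s$
for $s\le\ell$ and $Z_s=A^j_\ell$ for $s>\ell$.
\end{enumerate}
\end{algobox}

\begin{theorem}[Randomized algorithm]
\label{thm:randomized}
Algorithm~4 makes $O(n^2k)$ queries. On every run it obeys the bounds of
Theorem~\ref{thm:deterministic} on feasibility, recourse, lookahead and query
size. For each fixed $t$,
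\[
 \E f(S_t)\ge(q-\eps)\OPT_t\qquad\text{and}\qquad
 \Pr\{f(S_t)\ge(q-\eps)\OPT_t\}\ge1-\eps/7.
\]
\end{theorem}

The proof is in Appendix~\ref{app:randomized}.

\subsection{Optimality of the ratio}

The matching impossibility results are known, and we neither use nor reprove
them. The last output solves the static problem on $V$, so no fixed ratio
above $q$ is possible with polynomially many queries
\citep{nemhauserwolsey1978,vondrak2013}. Moreover,
\citet[Section~5.3]{aggarwal2026} deduces from \citet{fu2026} that a fixed
ratio above $2-\sqrt2$ with constant recourse and polynomially many queries
requires lookahead $\Omega(k)$.

\section{Conclusion}
\label{sec:conclusion}

Ratio $q-\eps$, recourse $O(\eps^{-2})$ and lookahead $O(\eps k)$ can be
achieved together by a deterministic algorithm, and a single greedy value per
block is the only estimate of the optimum that its schedule needs. The
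enumeration of batches in Algorithm~2 is the one step that puts $\eps$ in the
exponent of the query bound. We do not know whether the same three guarantees
can be obtained deterministically with a number of queries polynomial in $n$
and $1/\eps$.

\appendix

\section{Proof of Lemma~\ref{lem:transition} (the transition)}
\label{app:transition}

\subsection{One small set for several marginal values}

The following lemma and its proof are those of
\citet[Appendix~C.1]{aggarwal2026}, after \citet{udwani2018}, in the form that
we need.

\begin{lemma}[A proportional share]
\label{lem:small-subset}
For any sets $O,Y_1,\ldots,Y_m$ and any $0\le\lambda\le1$, there is
$W\subseteq O$ with $|W|\le\lambda|O|+m$ and
$f(W\mid Y_i)\ge\lambda f(O\mid Y_i)$ for all $i$.
\end{lemma}

\begin{proof}
Order $O$, let $O_{<e}$ be the set of elements before $e$, and put
$w_{ie}=f(e\mid Y_i\cup O_{<e})\ge0$. Adding the elements of $W\subseteq O$ in
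this order and using~\eqref{eq:submodular} gives
$f(W\mid Y_i)\ge\sum_{e\in W}w_{ie}$, with equality for $W=O$. Hence the
polytope
\[
 \Bigl\{x\in[0,1]^O:\ \sum_{e\in O}w_{ie}x_e=\lambda f(O\mid Y_i)
 \text{ for }i=1,\ldots,m\Bigr\}
\]
contains the point $(\lambda,\ldots,\lambda)$, and so it has a vertex $x$ with
$\sum_ex_e\le\lambda|O|$. At most $m$ coordinates of $x$ lie strictly between
$0$ and $1$, since otherwise we could perturb these coordinates in two
opposite directions while keeping the $m$ equations. The support $W$ of $x$
therefore has size at most $\lambda|O|+m$, and
$f(W\mid Y_i)\ge\sum_{e\in W}w_{ie}\ge\sum_ew_{ie}x_e=\lambda f(O\mid Y_i)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:transition}}

\begin{proof}
Fix a stage $1\le s\le\ell$. There are $\lceil\ell/p\rceil\le L$ multiples of
$p$ in $[0,\ell-1]$, so $|\mathcal Y_s|\le2L$. Lemma~\ref{lem:small-subset}
provides $W\subseteq O$ with $|W|\le\lambda k+2L=D$ such that
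\[
 f(Y)+\frac{f(W\mid Y)}\lambda\ge f(Y\cup O)\ge f(Q\cup O)\ge u
 \qquad(Y\in\mathcal Y_s).
\]
The score of the maximizer $W_s$ is thus at least $u$ as well. Rearranged,
this says that
\begin{equation}
 u-f(Y\cup W_s)\le(1-\lambda)\bigl(u-f(Y)\bigr)\qquad(Y\in\mathcal Y_s).
 \label{eq:contraction}
\end{equation}

Let $r$ be the largest multiple of $p$ with $r\le\ell-s$. Then
$Q\cup A_r\cup G_{i-1}\in\mathcal Y_i$ for $i=1,\ldots,s$. We
apply~\eqref{eq:contraction} at these $s$ stages and use that $A$ is good:
\[
 u-f(Z_s\cup Q)\le u-f(Q\cup A_r\cup G_s)
 \le(1-\lambda)^s\bigl(u-f(Q\cup A_r)\bigr)\le e^{-\lambda(r+s)}u.
\]
Here $r+s\ge\ell-(p-1)\ge(1-1/L)\ell$. For $s=0$ the same bound holds with
$r=\ell$, directly because $A$ is good. By~\eqref{eq:facts},
$\lambda(r+s)\ge(1-1/L)(1-2/L)\ge1-3/L$, and~\eqref{eq:exp} gives
$f(Z_s\cup Q)\ge(q-3/L)u$. The argument for $Z_{2\ell-s}$ is the same with
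$A'$ in place of $A$.

Each of the $\ell$ stages evaluates at most $(|X|+1)^D$ batches on at most
$2L$ sets $Y$. Since $r+s\le\ell$ in the definition of $\mathcal Y_s$, we have
$|Y\cup W|\le|Q|+rD+(s-1)D+D\le|Q|+\ell D$.
\end{proof}

\section{Proofs of Lemma~\ref{lem:block} and
Theorems~\ref{thm:deterministic} and~\ref{thm:randomized}}

\subsection{Proof of Lemma~\ref{lem:block}}
\label{app:block}

\begin{proof}
(a) Every $S\subseteq X_t$ is contained in $(S\cap X_{t_j})\cup R_t$, and
$R_{t_j}=\varnothing$.

For (b) and (c), let $O$ attain $P_t$. By~\eqref{eq:submodular},
\[
 P_t-f(R_t)=f(O\mid R_t)\le f(O\mid R_s)\le P_s-f(R_s),
\]
which is (b).

(c) The chain $A^j$ is $(R_t,P_t)$-good by construction, and
$Q_t\supseteq R_t$. For $A^{j-1}$, put $O'=O\cap X_{t_{j-1}}$. Then
$O'\cup Q_t\supseteq O\cup R_t$, so $f(O'\cup Q_t)\ge P_t$. If $j=1$, then
$O'=\varnothing$, so $f(Q_t)\ge P_t$ and every chain is $(Q_t,P_t)$-good. If
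$j\ge2$, then $Q_t$ was one of the prefixes given to Algorithm~1 at time
$t_{j-1}$, because $t\le t_{j-1}+2b$. The set $O'$ shows that the benchmark of
this prefix is at least $P_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deterministic}}
\label{app:deterministic}

\begin{proof}
For $k<4L^2$, the greedy sets have ratio $q$ and recourse at most $2k<8L^2$,
and they need $O(n^2k)$ queries on sets of size at most $k$ and no lookahead.
Let $k\ge4L^2$.

\emph{Resources.} The core consists of at most $\ell D$ arrived elements, so
$S_t\subseteq X_t$ and $|S_t|\le\ell D+2b\le k$. The block after $t_j$ ends
with the core $A^j_\ell$, from which the next block starts. So
by~\eqref{eq:path} the core changes by at most $2D$ elements per arrival. The
set of the last $2b$ arrivals changes by at most two, and
$C_t\le2D+2\le16L^2$. Step~2 reads only $X_{t_j+2b}$, and
$2b\le k/L\le\eps k/7$. The greedy run and the evaluations of $\phi$ query
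sets of size at most $k$, and Algorithms~1 and~2 query sets of size at most
$\ell D+2b\le k$. There are at most $n$ checkpoints, and $L,\ell,b\le k<n$, so
Theorem~\ref{thm:prefix} and Lemma~\ref{lem:transition} bound the number of
queries by $(n+1)^{D+O(1)}=(n+1)^{O(\eps^{-2})}$.

\emph{Value.} For $t\le b$ we have $S_t=X_t$. Let $t_j<t\le t_{j+1}$ with
$j\ge1$. Since $t-2b\le t_{j-1}$, the output contains $K_t\cup Q_t$. By
Lemma~\ref{lem:block}(a) and $7/L\le\eps$, it suffices to prove
$f(S_t)\ge(q-7/L)P_t$. There are three cases.

Suppose that $t$ is outside the window $(\tau,\tau+2\ell]$. Then $K_t$ is
$A^{j-1}_\ell$ or $A^j_\ell$, and Lemma~\ref{lem:block}(c), \eqref{eq:facts}
and~\eqref{eq:exp} give
\begin{equation}
 f(S_t)\ge(1-e^{-\lambda\ell})P_t\ge(q-2/L)P_t.
 \label{eq:outside}
\end{equation}

Suppose that $t$ is in the window and $f(R_t)\ge4\Gamma$. Since
$P_{t_j}=\OPT_{t_j}\le2\Gamma$, Lemma~\ref{lem:block}(b) with $s=t_j$ gives
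$P_t\le2\Gamma+f(R_t)\le\frac32f(R_t)$. Hence
$f(S_t)\ge f(R_t)\ge\frac23P_t\ge qP_t$.

Finally, suppose that $t$ is in the window and $f(R_t)<4\Gamma$. The function
$\phi$ is nondecreasing with values in $[0,4\Gamma]$, so it increases by at
most $4\Gamma/L$ over the best of the $L$ windows. Also
$\Gamma\le\OPT_{t_j}\le P_t$. By Lemma~\ref{lem:block}(b),
\[
 P_t-P_\tau\le f(R_t)-f(R_\tau)=\phi(t)-\phi(\tau)\le\frac4LP_t.
\]
Lemma~\ref{lem:transition} applies with $Q=Q_\tau$ and $u=P_\tau$: the two
chains are good by Lemma~\ref{lem:block}(c), and a set $O$ attaining $P_\tau$
has $f(O\cup Q_\tau)\ge P_\tau$. Therefore
\[
 f(S_t)\ge f(Z_{t-\tau}\cup Q_\tau)\ge\Bigl(q-\frac3L\Bigr)P_\tau
 \ge\Bigl(q-\frac3L\Bigr)\Bigl(1-\frac4L\Bigr)P_t
 \ge\Bigl(q-\frac7L\Bigr)P_t.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:randomized}}
\label{app:randomized}

\begin{proof}
The case $k<4L^2$ and the times $t\le b$ are unchanged. The new path has the
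same endpoints and satisfies~\eqref{eq:path}, so the bounds on feasibility,
recourse, lookahead and query size carry over. Only Algorithm~1 makes queries,
$O(knb)$ at each of at most $n/b$ checkpoints. A fixed time $t>b$ falls in the
window of its block with probability $1/L\le\eps/7$. In all other cases
\eqref{eq:outside} holds, as its proof does not depend on the choice of $\tau$
or of the path. This gives the probability bound, and
$\E f(S_t)\ge(1-1/L)(q-2/L)\OPT_t\ge(q-\eps)\OPT_t$.
\end{proof}

\end{document}
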